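\documentclass[12pt]{amsart}

\title[Trees and relatively hyperbolic groups]{The number of trees needed to embed a relatively hyperbolic group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{definition}[equation]{Definition}

\newtheoremstyle{citing}{3pt}{3pt}{\itshape}{}{\bfseries}{}{.5em}{\thmnote{#3}}
\theoremstyle{citing}
\newtheorem*{varthm}{}

\DeclareMathOperator{\asdim}{asdim}
\DeclareMathOperator{\ecodim}{eco-dim}
\DeclareMathOperator{\cd}{cd}
\newcommand{\lasdim}{{\ell\text{-}\!\asdim}}
\newcommand{\eps}{\epsilon}
\newcommand{\bdry}{\partial_\infty}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
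\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\hG}{\hat{G}}
\newcommand{\bG}{\overline{G}}
\newcommand{\Nil}{\mathrm{Nil}}
\newcommand{\Sol}{\mathrm{Sol}}

\begin{document}

\begin{abstract}
Let $G$ be a relatively hyperbolic group, and let $m$ be the least number such that every peripheral subgroup quasi-isometrically embeds in a product of $m$ trees. We show that the least number of trees needed for $G$ is $\max\{\asdim(G),m\}$, except possibly when $G$ and some peripheral subgroup both have asymptotic dimension $m$. In that case $m+1$ trees suffice, and for every $m\geq 2$ we construct a group which needs $m+1$. The extra tree is never needed if the peripheral subgroups are abelian. As an application, fundamental groups of closed orientable $3$-manifolds without Nil or Sol summands embed in a product of three trees, and those of cusped hyperbolic $3$-manifolds in a product of two.
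\end{abstract}

\maketitle

\section{Introduction}\label{sec-intro}

A quasi-isometric embedding into a product of $n$ trees is a strong way for a group to be at most $n$-dimensional on large scales. Following \cite{MS}, we write $\ecodim(X)$ for the least $n$ such that the metric space $X$ has such an embedding, with $\ecodim(X)=\infty$ if there is none. Trees are not required to be locally finite. The asymptotic dimension and its linearly controlled version (see \cite{BuSc}) satisfy
\[
 \asdim(X)\leq\lasdim(X)\leq\ecodim(X).
\]
In this paper we find the optimal bound on $\ecodim$ for relatively hyperbolic groups.

For hyperbolic groups the answer is due to Buyalo and Lebedeva, who use an embedding theorem of Buyalo \cite{Bu}.

\begin{theorem}[\cite{BuLe}]\label{thm-hyp}
If $G$ is a hyperbolic group, then $\ecodim(G)=\asdim(G)=\dim\bdry G+1$.
\end{theorem}

Now let the finitely generated group $G$ be hyperbolic relative to $H_1,\dots,H_r$, and suppose that $m=\max_i\ecodim(H_i)$ is finite. Then $\asdim(G)$ is finite \cite{Os05}. Peripheral subgroups are undistorted \cite{Os06}, so $G$ needs at least $\max\{\asdim(G),m\}$ trees. Mackay and Sisto \cite[Theorem 1.2]{MS} proved that
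\[
 \ecodim(G)\leq \max\{\asdim(G),m+1\}+m+1.
\]
Hume \cite{Hu} obtained related embeddings using tree-graded spaces, and Nairne \cite{Na} showed that the same number of binary trees suffices when the peripheral subgroups are virtually abelian. We know of no earlier improvement of the number of factors. We prove the following.

\begin{theorem}\label{thm-main}
Let $G$ be hyperbolic relative to $H_1,\dots,H_r$. Suppose that $m=\max_i\ecodim(H_i)$ is finite, and let $m'=\max_i\asdim(H_i)$. Then
\[
 \max\{\asdim(G),m\}\leq\ecodim(G)\leq\max\{\asdim(G),m,m'+1\}.
\]
In particular,
\begin{equation}\label{eq-formula}
 \ecodim(G)=\max\{\asdim(G),m\}
\end{equation}
unless $\asdim(G)=m'=m$, in which case $\ecodim(G)\in\{m,m+1\}$.
\end{theorem}

If $m\leq 1$ then the peripheral subgroups, and hence $G$, are hyperbolic, so \eqref{eq-formula} holds by Theorem~\ref{thm-hyp}. One might expect it to hold always. In fact it fails for every other value of $m$, so Theorem~\ref{thm-main} is sharp. Here $\F_2$ is the free group of rank two.

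\begin{varthm}[Theorem \ref{thm-example}]
For every $m\geq2$ there is a group $G$, hyperbolic relative to three copies of $(\F_2)^m$, with $\asdim(G)=m$ and $\ecodim(G)=m+1$.
\end{varthm}

The free product of three copies of $(\F_2)^m$ has the same asymptotic dimension and peripheral groups, and it embeds in a product of $m$ trees \cite[Lemma 5.4]{MS}. So in the exceptional case these data do not determine $\ecodim(G)$.

The examples use the rigidity of embeddings of $(\F_2)^m$ in a product of $m$ trees. Embeddings of abelian groups are flexible, and for them the exception disappears.

\begin{varthm}[Theorem \ref{thm-abelian}]
If $G$ is hyperbolic relative to abelian subgroups, then $\ecodim(G)=\asdim(G)$. If $G$ is also torsion-free, then both equal the cohomological dimension $\cd(G)$.
\end{varthm}

The embedding in \cite{MS} uses one set of trees for the Bowditch space and a second set, built as in \cite{BBF}, for the peripheral cosets. We make the same trees do both jobs. Each tree is the tree of superlevel sets of a function on $G$, which adds up two kinds of contributions along a relative geodesic from the identity. One kind comes from the embeddings of the peripheral cosets, as in \cite{MS}. The other comes from one color of a cover of a compactification of $G$, as in \cite{Bu,BuLe}. We never need the sets involved to be nested. Instead we show, by repeatedly shortening it, that any path between well separated points contains a point at which the later contributions are negligible. This gives Theorem~\ref{thm-embed}, from which Theorems~\ref{thm-main} and~\ref{thm-abelian} follow by two choices of compactification.

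In Section~\ref{sec-three} we lower the bound of $8$ for $3$-manifold groups in \cite[Theorem 5.1]{MS}.

\begin{varthm}[Theorem \ref{thm-three}]
Let $M$ be a compact orientable $3$-manifold with empty or toral boundary, and let $G=\pi_1(M)$. If no prime summand of $M$ has $\Nil$ or $\Sol$ geometry, then $\ecodim(G)\leq3$. If $M$ is non-closed and its interior is hyperbolic of finite volume, then $\ecodim(G)=2$. In all cases $\lasdim(G)\leq 3$.
\end{varthm}

For non-positively curved manifolds, the bound on $\lasdim$ also follows from recent work of Papasoglu and Swenson \cite{PaSw}.

\section{Relatively hyperbolic groups}\label{sec-relhyp}

In this section we collect the facts about relative geodesics that we need, and describe the compactifications that we use.

\subsection{The coned-off graph}
Throughout, $G$ is hyperbolic relative to $H_1,\dots,H_r$, where $r\geq1$, and $d$ is the word metric of a finite generating set $S$. A \emph{path} is a finite sequence in $G$ whose consecutive terms are at distance at most $1$ for $d$. A family of sets is \emph{$D$-bounded} if its members have diameter at most $D$, and \emph{$D$-disjoint} if distinct members are at least $D$ apart.

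Let $\hG$ be the Cayley graph of $G$ for the alphabet $S\sqcup\bigsqcup_i(H_i\setminus\{1\})$, with metric $\hat d\leq d$. An edge labelled by $H_i$ is said to lie in the \emph{peripheral coset} $gH_i$ containing its endpoints; cosets with different indices $i$ count as different. We write $|x|=\hat d(1,x)$ and $(x|y)=\frac12(|x|+|y|-\hat d(x,y))$. Unless we say otherwise, distances in $G$ are measured with $d$.

\begin{theorem}[{\cite[Theorems 3.23, 3.26]{Os06}}]\label{thm-osin}
There is an integer $\nu\geq1$ with the following properties.
\begin{enumerate}
\item Each vertex on a side of a geodesic triangle in $\hG$ is within $\nu$ of a vertex on one of the other sides.
\item Let $p,q$ be geodesics in $\hG$ from $1$ to $x,y$, where $d(x,y)\leq1$. Each vertex of $p$ is within $\nu$ of a vertex of $q$. If the endpoints of an edge $e$ of $p$ are more than $\nu$ apart, then $q$ has an edge in the same peripheral coset, whose terminal vertex is within $\nu$ of that of $e$.
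\end{enumerate}
\end{theorem}

The next lemma is the usual Morse lemma argument.

\begin{lemma}\label{lem-morse}
For each $\kappa\geq1$ there is $A$ with the following property. Let $d'\leq\kappa d$ be a pseudometric on $G$, and suppose $g_0,\dots,g_p$ satisfy $\hat d(g_i,g_{i+1})\leq1$ and $d'(g_i,g_j)\geq|i-j|/\kappa-\kappa$. Then each vertex of a $\hG$-geodesic from $g_0$ to $g_p$ is at $d'$-distance at most $A$ from some $g_i$.
\end{lemma}
\begin{proof}
By Theorem~\ref{thm-osin}(1) and repeated bisection, a vertex $v$ of a $\hG$-geodesic $[g_a,g_b]$ is within $\nu(1+\log_2(b-a+1))$ of $\{g_a,\dots,g_b\}$. Choose $a\leq b$ and $v$ to maximize $D=d'(v,\{g_a,\dots,g_b\})$, and let $g_l$ realize this distance. Put $w=\lceil\kappa(2D+2\kappa\nu+\kappa)\rceil+1$, $a'=\max\{a,l-w\}$ and $b'=\min\{b,l+w\}$. Then $v$ is within $2\nu$ of a vertex $v'$ of $[g_a,g_{a'}]\cup[g_{a'},g_{b'}]\cup[g_{b'},g_b]$. If $v'$ were not on the middle segment, maximality of $D$ would give $i$ with $|i-l|\geq w$ and $d'(g_i,g_l)\leq2D+2\kappa\nu$, which is impossible. So $D\leq\kappa\nu(3+\log_2(2w+1))$, and this bounds $D$.
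\end{proof}

\subsection{A tree of geodesics}
In each peripheral coset $Y$ fix a point $a_Y$ minimizing $|a_Y|$. For each $x\neq1$ choose an edge of $\hG$ leading to $x$ from a vertex $x'$ with $|x'|=|x|-1$. Whenever this edge lies in a peripheral coset $Y$ we take $x'=a_Y$, as we may. The chosen edges give a geodesic $1=x_0,x_1,\dots,x_{|x|}=x$ for every $x$. Put $x_j=x$ for $j>|x|$, so that $(x_j)_k=x_{\min\{j,k\}}$. If $1\leq j\leq|x|$ and the $j$-th edge of this geodesic lies in a peripheral coset, we call that coset $Y_j(x)$. In this case $x_{j-1}=a_{Y_j(x)}$.

\begin{lemma}\label{lem-tree}
There is an integer $C\geq1$ such that, for all $x,y\in G$ and all $j$:
\begin{enumerate}
\item $d(x_j,y_j)\leq C\,d(x,y)$;
\item if $d(x,y)\leq1$ and $d(x_{j-1},x_j)>C$, then $Y_j(x)$ and $Y_j(y)$ are defined and equal;
\item if $d(x_j,y_j)>C$, then every $\hG$-geodesic from $x$ to $y$ has a vertex within $C$ of $x_j$ or $y_j$, and $(x|y)<j+C$.
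\end{enumerate}
\end{lemma}
\begin{proof}
Let $d(x,y)\leq1$. Call an index $l$ \emph{long} if $d(x_{l-1},x_l)>\nu$ or $d(y_{l-1},y_l)>\nu$. Suppose the former holds. By Theorem~\ref{thm-osin}(2) the geodesic to $y$ has an edge in $Y=Y_l(x)$. That edge starts at $a_Y=x_{l-1}$, so it is the $l$-th edge. This proves (2), and shows that $x_{l-1}=y_{l-1}$ and $d(x_l,y_l)\leq\nu$ for every long $l$.

To bound $d(x_j,y_j)$ we may assume $j\leq|x|$. Then $d(x_j,y_i)\leq\nu$ for some $i$ with $|i-j|\leq\nu$. If no edge between levels $i$ and $j$ has long index, then $d(x_j,y_j)\leq\nu+\nu^2$. Otherwise, the one nearest to level $j$ gives $d(x_j,y_j)\leq \nu+2\nu^2=:C_1$. So (1) holds with constant $C_1$.

Put $C=(C_1+2)\nu$ and let $x,y$ be arbitrary. Suppose that no vertex of a geodesic $[x,y]$ is within $\nu$ of $x_j$ or $y_j$. By Theorem~\ref{thm-osin}(1) there are $i,i'$ with $d(x_j,y_i)\leq\nu$ and $d(y_j,x_{i'})\leq\nu$, and by symmetry we may assume $i\leq i'$. If $i'\geq j$, apply (1) at level $j$ to the second pair to get $d(x_j,y_j)\leq C_1\nu$. If $i'<j$, apply (1) at level $i'$ to the first pair to get $d(x_{i'},y_i)\leq C_1\nu$. Either way $d(x_j,y_j)\leq C$. So in (3) some vertex $w$ of $[x,y]$ is within $\nu$ of $x_j$ or $y_j$, and $(x|y)\leq|w|\leq j+\nu$.
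\end{proof}

\subsection{Compactifications}

\begin{definition}\label{def-adm}
Let $(\bG,\rho)$ be a compact metric space containing $G$ as a dense set of isolated points, such that left translations extend to homeomorphisms of $\bG$. We call $\bG$ \emph{admissible} if the following hold.
\begin{itemize}
\item[(A1)] For all $D,\eta>0$ there is $R$ such that $\rho(v,w)<\eta$ whenever $d(v,w)\leq D$ and $d(1,v)\geq R$.
\item[(A2)] For all $\eta>0$ there is $R$ such that $\rho(v,x)<\eta$ whenever $v$ is a vertex of a $\hG$-geodesic from $1$ to $x$ and $d(1,v)\geq R$.
\item[(A3)] There is $\eta_0>0$ such that $\rho(x,y)\geq\eta_0$ whenever $x\neq y$ and some $\hG$-geodesic from $x$ to $y$ passes through $1$.
\end{itemize}
We say that $H_i$ has \emph{small petals in $n$ trees} if for each $\eta>0$ there are a quasi-isometric embedding $(f_c)\colon H_i\to\prod_{c=1}^nT_c$ into a product of trees and $K_0\geq0$ such that, for each $c$ and each component $V$ of $\{p\in T_c: d(p,f_c(1))>K_0\}$, the set $f_c^{-1}(V)$ has $\rho$-diameter less than $\eta$.
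\end{definition}

The embedding is allowed to depend on $\eta$, and $K_0$ can always be increased.

Our examples arise from a proper isometric action of $G$ on a proper space $X$, extending to a metrizable compactification $X\cup\bdry X$. Fix $o\in X$, and let $\bG_X$ be the closure of $\{(g,go)\}$ in $(G\cup\{\infty\})\times(X\cup\bdry X)$. This is the union of $G$ and a closed subset of $\bdry X$. By the countable sum theorem, $\dim\bG_X\leq\dim\bdry X$ when $\bdry X\neq\emptyset$.

\section{A boundary dimension estimate}\label{sec-dim}

In this section we find the compactification used for Theorem~\ref{thm-main}. The estimate of $\asdim(X)$ below follows \cite[Propositions 3.1, 3.4]{MS}. By letting the horoballs shrink faster, we can use $\asdim(H_i)$ in place of $\lasdim(H_i)$.

\begin{proposition}\label{prop-cusp}
Suppose $m'=\max_i\asdim(H_i)$ is finite. Then there is an admissible $\bG$ in which each $H_i$ has at most one accumulation point, and
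\[
 \dim\bG+1\leq\max\{\asdim(G),m'+1\}.
\]
\end{proposition}
\begin{proof}
Choose integers $D_0=1$ and $D_{t+1}\geq3D_t$ such that each $(H_i,d)$ has a $D_{t+1}$-bounded cover made of $m'+1$ families which are $D_t$-disjoint. Build a graph $X$ from the Cayley graph of $(G,S)$ by attaching a horoball to each peripheral coset $Y$. Its vertex set is $Y\times\{0,1,\dots\}$, with $Y\times\{0\}$ identified with $Y$. Its edges, all of length one, join $(x,t)$ to $(x,t+1)$, and $(x,t)$ to $(y,t)$ when $0<d(x,y)\leq D_t$.

The piecewise linear function $\varphi$ with $\varphi(0)=0$ and $\varphi(D_t)=2^t$ is concave, so $\varphi\circ d$ is a proper left invariant metric on $H_i$, and $X$ is the Groves--Manning cusped space for these metrics. That space is hyperbolic for any choice of proper left invariant metrics on the $H_i$ \cite{GrMa}, \cite[Section 4]{Hr}. It is locally finite, and $G$ acts on it properly. Let $\bG=\bG_X$, with $o=1$.

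Two sequences leaving all finite subsets of $G$ have $\rho$-distance tending to $0$ if and only if their Gromov products in $X$ tend to infinity. This gives (A1). Lemma~\ref{lem-morse} applies, with $d'=d_X$ and $\kappa=1$, to the elements of $G$ along a geodesic of $X$. So vertices of $\hG$-geodesics are uniformly close to $X$-geodesics with the same endpoints, which gives (A2) and (A3). The ray $t\mapsto(1,t)$ over $H_i$ is a geodesic, and for $x\in H_i$ and large $t$ we have $d_X(x,(1,t))\leq t+1$. Hence the Gromov product of $x$ and $(1,t)$ is at least $(d_X(1,x)-1)/2$, and $H_i$ can accumulate only at the endpoint of this ray.

For $x,y\in Y$ and an integer $u\geq1$ we have
\begin{align*}
 d(x,y)\leq D_{t+u}\ &\Longrightarrow\ d_X((x,t),(y,t))\leq2u+1,\\
 d_X((x,t),(y,t))\leq u\ &\Longrightarrow\ d(x,y)\leq uD_{t+u}<D_{t+2u}.
\end{align*}
So each level $Y\times\{t\}$ has a $(4u+3)$-bounded cover made of $m'+1$ families which are $u$-disjoint. Thus the levels, and also the slabs of any fixed thickness, have asymptotic dimension at most $m'$ uniformly. By the Hurewicz theorem \cite{BDLM} for the depth function, the horoballs have asymptotic dimension at most $m'+1$; this is uniform, as they fall into finitely many orbits. The part of $X$ of depth at most $u$ is coarsely equivalent to $G$, and removing it makes the horoballs $u$-disjoint. The union theorem \cite[Theorem 1]{BeDr} now gives $\asdim(X)\leq\max\{\asdim(G),m'+1\}$. Finally, $\dim\bdry X+1\leq\asdim(X)$ for every proper geodesic hyperbolic space \cite[Theorem 10.1.2]{BuSc}.
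\end{proof}

\section{Embedding in a product of trees}\label{sec-embed}

This section is devoted to the following criterion.

\begin{theorem}\label{thm-embed}
Let $n\geq1$, and let $\bG$ be admissible with $\dim\bG\leq n-1$. If each $H_i$ has small petals in $n$ trees, then $\ecodim(G)\leq n$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
The lower bound was explained in the introduction. Let $n=\max\{\asdim(G),m,m'+1\}$, and take $\bG$ from Proposition~\ref{prop-cusp}. Since $H_i$ has at most one accumulation point, any quasi-isometric embedding of $H_i$ in a product of $n$ trees shows that it has small petals. So $\ecodim(G)\leq n$. The last assertion holds because $m'\leq\min\{\asdim(G),m\}$.
\end{proof}

For the rest of the section we assume the hypotheses of Theorem~\ref{thm-embed}. We call $c\in\{1,\dots,n\}$ a \emph{color}. Put $s=C^2$, and say that $x,y\in G$ are \emph{split at level $j$} if $d(x_i,y_i)>s$ for some $i\leq j$. By Lemma~\ref{lem-tree}(1), this implies $d(x_j,y_j)>C$.

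\subsection{Peripheral trees}\label{ssec-petals}
Suppose we have chosen quasi-isometric embeddings $(f^i_c)\colon H_i\to\prod_cT^i_c$ and a number $K_0\geq0$. For each coset $Y$ of each $H_i$ take a copy of $T^i_c$, and let $T_c$ be the wedge of these copies at the points $f^i_c(1)$. We call the wedge point the root, and write $\|p\|$ for the distance from $p$ to it. For $j\geq1$ define $\tau_{c,j}\colon G\to T_c$ as follows. If $Y=Y_j(x)$ is defined and is a coset of $H_i$, then $\tau_{c,j}(x)$ is the point $f^i_c(a_Y^{-1}x_j)$ in the copy indexed by $Y$. Otherwise it is the root. Note that $\tau_{c,j}(x)=\tau_{c,j}(x_j)$.

\begin{lemma}\label{lem-tau}
There is $\lambda\geq1$ such that each $\tau_{c,j}$ is $\lambda$-Lipschitz and
\begin{equation}\label{eq-tau}
 d(x_j,y_j)\leq d(x_{j-1},y_{j-1})+\lambda\sum_cd(\tau_{c,j}(x),\tau_{c,j}(y))+\lambda.
\end{equation}
In particular, for each color $c'$,
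\begin{equation}\label{eq-edge}
 \lambda^{-1}\|\tau_{c',j}(x)\|\leq d(x_{j-1},x_j)\leq\lambda\sum_c\|\tau_{c,j}(x)\|+\lambda.
\end{equation}
\end{lemma}
\begin{proof}
Let $d(x,y)\leq1$. By Lemma~\ref{lem-tree}, either $Y_j(x)=Y_j(y)$ and $d(x_j,y_j)\leq C$, or both $d(x_{j-1},x_j)$ and $d(y_{j-1},y_j)$ are at most $C$. In each case the images of $x$ and $y$ are uniformly close. If $Y_j(x)=Y_j(y)$, then \eqref{eq-tau} holds because $(f^i_c)$ is a quasi-isometric embedding. Otherwise $d(\tau_{c,j}(x),\tau_{c,j}(y))=\|\tau_{c,j}(x)\|+\|\tau_{c,j}(y)\|$, and we estimate $d(x_{j-1},x_j)$ and $d(y_{j-1},y_j)$ separately in the same way. For \eqref{eq-edge}, compare $x_j$ with $x_{j-1}$.
\end{proof}

A \emph{petal of level $j$} is a set $\tau_{c,j}^{-1}(V)$, where $V$ is a component of $\{p\in T_c:\|p\|>K_0\}$. If $x,y$ lie in a common petal of level $j$, then $x_{j-1}=y_{j-1}$. So points which are split at level $j$ lie in no common petal of level greater than $j$. Put $E=\lambda(s+2)$.

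\begin{lemma}\label{lem-cross}
Let $\tau=\tau_{c,j}$, let $t\geq0$, and let $V$ be a component of $\{p\in T_c:\|p\|>t\}$. Let $\alpha$ be a path from $x$ to $y$, where $\tau(x)\in V$, $\|\tau(x)\|>t+E$ and $\tau(y)\notin V$. Then $\alpha$ has a subpath whose endpoints are split at level $j$, and all of whose points $z$ satisfy $\tau(z)\in V$ and $\|\tau(z)\|\leq t+E$.
\end{lemma}
\begin{proof}
Let $z''$ be the point just before $\tau\circ\alpha$ first leaves $V$, so $\|\tau(z'')\|\leq t+\lambda$. Let $z'$ follow the last point before $z''$ at which $\|\tau\|>t+E$, so $\|\tau(z')\|>t+E-\lambda$. Then $\lambda d(z'_j,z''_j)\geq d(\tau(z'),\tau(z''))>\lambda s$, and the subpath from $z'$ to $z''$ is as required.
\end{proof}

\subsection{Markers}
The maps $\tau_{c,j}$ only detect long peripheral edges. To detect progress in $\hG$ we use covers of $\bG$. The device of sorting the base points into finitely many classes, with a much finer cover for each successive class, comes from \cite{BuLe}.

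\begin{proposition}\label{prop-mark}
One can choose the embeddings $(f^i_c)$ and the number $K_0$, together with integers $R\geq1$ and $L\geq C$ and sets $M_{c,k}\subseteq\{x\in G:|x|\geq k\}$ for $k\in\{L,2L,\dots\}$, so that the following hold for each such $k$.
\begin{itemize}
\item[(M1)] If $|x|\geq k+L$, then for some $c$ the set $M_{c,k}$ contains every $y$ with $(x|y)\geq k+L$.
\item[(M2)] Let $c$ be a color and $\alpha$ a path whose endpoints are split at level $k$. Suppose $d(z,z_k)\geq R$ for all $z\in\alpha$. Then $\alpha$ has a subpath which misses $M_{c,k}$, and whose endpoints are split at level $k+L$ and lie in no common petal of level greater than $k$.
\end{itemize}
\end{proposition}
\begin{proof}
\emph{The choices.}
Write $\rho_g(x,y)=\rho(g^{-1}x,g^{-1}y)$. As balls in $G$ are finite and $\bG$ is compact, for all $D,\eta>0$ there is $\eta'>0$ such that
\begin{equation}\label{eq-unif}
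 d(g,g')\leq D,\quad\rho_{g'}(x,y)<\eta'\quad\Longrightarrow\quad\rho_g(x,y)<\eta.
\end{equation}
By this and (A3), there is $\delta_0>0$ such that $\rho_g(x,y)\geq\delta_0$ whenever $x\neq y$ and a $\hG$-geodesic from $x$ to $y$ has a vertex within $6C$ of $g$.

Choose a map $\iota\colon G\to\{1,\dots,N\}$, for some $N$, such that distinct elements with the same image are more than $6C$ apart. For $i=1,\dots,N$ in turn, proceed as follows. Since $\dim\bG\leq n-1$, there is a finite closed $(\delta_{i-1}/2)$-bounded cover $\cU^i_1\cup\dots\cup\cU^i_n$ of $\bG$ in which each $\cU^i_c$ consists of pairwise disjoint sets. Choose $0<\theta_i<\delta_{i-1}/20$ such that each $\cU^i_c$ is $10\theta_i$-disjoint. By \eqref{eq-unif}, choose $0<\delta_i\leq\theta_i$ such that $\rho_g(x,y)\geq\theta_i$ implies $\rho_{g'}(x,y)\geq\delta_i$ whenever $d(g,g')\leq6C$. Put $\delta=\delta_N$, so that $\delta\leq\theta_i$ for all $i$.

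For $j\geq k$ the point $z_j$ lies on a $\hG$-geodesic from $z_k$ to $z$. So by (A1), (A2) and \eqref{eq-unif} there is an integer $R\geq1$ such that, whenever $j\geq k$, $d(g,z_k)\leq5C$ and $d(z_j,z_k)\geq R$, we have
\begin{equation}\label{eq-small}
 \rho_g(z_j,w)<\delta/3\quad\text{if } w=z \text{ or } d(w,z_j)\leq s.
\end{equation}
In particular, if both $x$ and $y$ satisfy the conditions imposed on $z$, then
\begin{equation}\label{eq-close}
 d(x_j,y_j)\leq s\quad\Longrightarrow\quad\rho_g(x,y)<\delta.
\end{equation}
Put $L=R+C$. Choose $\eta>0$ such that $\rho_a(x,y)<\eta$ implies $\rho_g(x,y)<\delta/3$ whenever $d(a,g)\leq R+2C$. Take the embeddings $(f^i_c)$ and the number $K_0$ given by Definition~\ref{def-adm} for this $\eta$, and increase $K_0$ so that $K_0\geq2\lambda R$.

Let $M_{c,k}$ consist of all $x$ with $|x|\geq k$ for which there are $g\in G$ and $U\in\cU^{\iota(g)}_c$ satisfying
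\[
 d(g,x_k)\leq C\quad\text{and}\quad\rho(g^{-1}x,U)\leq\theta_{\iota(g)}.
\]

\emph{Proof of (M1).}
Let $g=x_k$, and choose $c$ and $U\in\cU^{\iota(g)}_c$ with $g^{-1}x\in U$. If $(x|y)\geq k+L$, then $|y|\geq k+L$, and by Lemma~\ref{lem-tree}(3) both $d(g,y_k)$ and $d(x_{k+R},y_{k+R})$ are at most $C$. By \eqref{eq-close} with $j=k+R$ we have $\rho_g(x,y)<\delta$, so $y\in M_{c,k}$.

\emph{Proof of (M2).}
Let $g=x_k$, where $x$ is the initial point of $\alpha$. Cut $\alpha$ off at the first point $z$ with $d(z_k,g)>C$. Now $d(z_k,g)\leq2C$ along $\alpha$. Let $B$ be the ball of radius $3C$ about $g$. Only elements of $B$ can witness that a point of $\alpha$ lies in $M_{c,k}$, and $\iota$ is injective on $B$. For every $g'\in B$, the endpoints of $\alpha$ are at least $\delta_0$ apart for $\rho_{g'}$, by Lemma~\ref{lem-tree}(3). Consecutive points of $\alpha$ are less than $\delta$ apart for $\rho_{g'}$, by \eqref{eq-small} with $j$ large.

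We shorten $\alpha$ in $N$ steps, so that after step $i$ its endpoints are at least $\delta_i$ apart for every $\rho_{g'}$ with $g'\in B$. At step $i$ we do nothing unless there are $g'\in B$ with $\iota(g')=i$ and $U\in\cU^i_c$ such that $\psi(z)=\rho(g'^{-1}z,U)$ is at most $\theta_i$ somewhere on $\alpha$. In that case $\psi>5\theta_i$ at one endpoint, because the $5\theta_i$-neighborhood of $U$ has diameter less than $\delta_{i-1}$. As $\psi$ changes by less than $\theta_i$ between consecutive points, there is a subpath on which $\theta_i<\psi\leq5\theta_i$, with $\psi\leq2\theta_i$ at one end and $\psi>4\theta_i$ at the other. Replace $\alpha$ by this subpath. Its endpoints are at least $\theta_i$ apart for $\rho_{g'}$, so the required separation holds by the choice of $\delta_i$. Also, $g'^{-1}\alpha$ is now more than $\theta_i$ from every member of $\cU^i_c$.

After step $N$ the path misses $M_{c,k}$, and its endpoints, which we now call $x$ and $y$, satisfy $\rho_g(x,y)\geq\delta$. We have $d(x_{k+L},x_k)\geq R$, since either $|x|\geq k+L$ or $x_{k+L}=x$. The same holds for $y$. So $d(x_{k+L},y_{k+L})>s$ by \eqref{eq-close}.

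Suppose that $x,y$ lie in a common petal of level $j>k$. Put $a=x_{j-1}=y_{j-1}$, and note that $x_k=y_k$. By \eqref{eq-close} at level $j-1$ we must have $d(a,x_k)<R$. Thus $d(a,g)\leq R+2C$, and as $\rho_a(x_j,y_j)<\eta$ we get $\rho_g(x_j,y_j)<\delta/3$. By \eqref{eq-edge}, $x_j$ and $y_j$ are more than $2R$ from $a$, hence more than $R$ from $x_k$. Now \eqref{eq-small} gives $\rho_g(x,y)<\delta$, a contradiction.
\end{proof}

\subsection{Height functions}
Fix the choices of Proposition~\ref{prop-mark}. Below, $O(1)$ denotes a quantity bounded in terms of these choices only. Put $K=K_0+E$, let $M_{c,j}=\emptyset$ when $L$ does not divide $j$, and for $j\geq1$ define
\[
 u_{c,j}(x)=\max\{\|\tau_{c,j}(x)\|-K,0\}+\mathbf{1}_{M_{c,j}}(x).
\]
This vanishes when $j>|x|$. The next lemma is the key step.

\begin{lemma}\label{lem-avoid}
Let $c$ be a color and $\alpha$ a path whose endpoints are split at level $j_0\geq1$. Then some $z\in\alpha$ satisfies $\sum_{j>j_0}u_{c,j}(z)=O(1)$.
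\end{lemma}
\begin{proof}
We try to construct subpaths $\alpha=\alpha_{j_0}\supseteq\alpha_{j_0+1}\supseteq\cdots$ such that:
\begin{itemize}
\item[(i)] $\|\tau_{c,i}\|\leq K$ on $\alpha_j$ for $j_0<i\leq j$, and $\alpha_j$ misses $M_{c,i}$ for $j_0\leq i<j$;
\item[(ii)] the endpoints of $\alpha_j$ are split at level $L\lceil j/L\rceil$, and lie in no common petal of level greater than $j$.
\end{itemize}
These hold for $j=j_0$. Suppose $\alpha_j$ is given.

If $L$ divides $j$ and some $z\in\alpha_j$ has $d(z,z_j)<R$, we stop. Then $|z|<j+R$, and $d(z_i,z_j)\leq CR$ for all $i\geq j$ by Lemma~\ref{lem-tree}(1). By (i) and \eqref{eq-edge}, this $z$ is as required.

Otherwise, let $\beta$ be the subpath of $\alpha_j$ given by (M2) if $L$ divides $j$, and let $\beta=\alpha_j$ if not. Then $\beta$ misses $M_{c,j}$, and its endpoints are split at level $L\lceil(j+1)/L\rceil$ and lie in no common petal of level greater than $j$. If $\|\tau_{c,j+1}\|\leq K$ on $\beta$, put $\alpha_{j+1}=\beta$. If not, take a point of $\beta$ where this fails. It lies in a petal of level $j+1$ and color $c$, and this petal omits an endpoint of $\beta$. Lemma~\ref{lem-cross} with $t=K_0$ gives a subpath $\alpha_{j+1}$ on which $\|\tau_{c,j+1}\|\leq K$. Its endpoints are split at level $j+1$, which implies (ii).

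If we never stop, take $j>\max_{z\in\alpha}|z|$. By (i), the sum vanishes at every point of $\alpha_j$.
\end{proof}

The sum $\sum_ju_{c,j}$ need not be Lipschitz, so we smooth each term. As $\hG$ is hyperbolic, the chain construction \cite[Section 2.2]{BuSc} gives $\eps>0$ and a metric $\varrho$ on $G$ with
\[
 \tfrac14e^{-\eps(x|y)}\leq\varrho(x,y)\leq e^{-\eps(x|y)}\quad\text{for }x\neq y.
\]
Put $r_j=\frac18e^{-\eps(j+L)}$ and $b=\lambda C+1$. If $\varrho(x,y)\leq2r_j$, then $x=y$ or $(x|y)\geq j+L$. So $d(x_j,y_j)\leq C$, and $|u_{c,j}(x)-u_{c,j}(y)|\leq b$. Define
\[
 v_{c,j}(x)=\inf\big\{u_{c,j}(y)+b\varrho(x,y)/r_j:\varrho(x,y)\leq2r_j\big\},\qquad h_c=\sum_{j\geq1}v_{c,j}.
\]
Points $y$ with $\varrho(x,y)>r_j$ do worse than $y=x$, so they can be omitted from the infimum. It follows that
\begin{gather}
 \max\{u_{c,j}-b,0\}\leq v_{c,j}\leq u_{c,j},\label{eq-v}\\
 |v_{c,j}(x)-v_{c,j}(y)|\leq b\varrho(x,y)/r_j\quad\text{if }\varrho(x,y)\leq r_j.\label{eq-vlip}
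\end{gather}

\begin{lemma}\label{lem-prefix}
For each $D$ there is $D'$ such that, for all $j$, if $d(x_j,y_j)\leq D$ then $\sum_{i\leq j}|v_{c,i}(x)-v_{c,i}(y)|\leq D'$. In particular, $h_c$ is Lipschitz.
\end{lemma}
\begin{proof}
Let $l=\min\{|x_j|,|y_j|\}$, so that $(x|y)\geq(x_j|y_j)\geq l-D$. By \eqref{eq-vlip}, the terms with $r_i\geq e^{-\eps(l-D)}$ sum to at most $b/(1-e^{-\eps})$. The terms with $l+D<i\leq j$ vanish, since then $|x|,|y|<i$. The number of remaining terms is bounded in terms of $D$. Each is at most $\lambda CD+1+b$, because $d(x_i,y_i)\leq CD$. For the last assertion take $D=1$ and $j$ large.
\end{proof}

\begin{lemma}\label{lem-progress}
There is $\mu$ such that $d(x_j,x)\leq\mu\sum_c\sum_{i>j}v_{c,i}(x)+\mu$ for all $x$ and $j$.
\end{lemma}
\begin{proof}
Call the double sum $\Theta$. By (M1), $\sum_cv_{c,k}(x)\geq1$ for each multiple $k$ of $L$ with $j<k\leq|x|-L$. Hence $|x|-j\leq L(\Theta+2)$. By \eqref{eq-edge} and \eqref{eq-v}, $d(x_{i-1},x_i)\leq\lambda\sum_cv_{c,i}(x)+O(1)$. Now sum over $j<i\leq|x|$.
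\end{proof}

\subsection{The proof of Theorem~\ref{thm-embed}}
For $x,y\in G$ let
\[
 \beta_c(x,y)=\sup_\alpha\min_{z\in\alpha}h_c(z),\qquad d_c(x,y)=h_c(x)+h_c(y)-2\beta_c(x,y),
\]
where $\alpha$ ranges over paths from $x$ to $y$. We have $0\leq\beta_c(x,y)\leq\beta_c(x,x)=h_c(x)$ and $\beta_c(x,z)\geq\min\{\beta_c(x,y),\beta_c(y,z)\}$. Take a segment $[0,h_c(x)]$ for each $x$, and glue those of $x$ and $y$ along $[0,\beta_c(x,y)]$. The result is a metric tree in which the tips of the segments of $x$ and $y$ are at distance $d_c(x,y)$. If $d(x,y)\leq1$ then $d_c(x,y)=|h_c(x)-h_c(y)|$. So by Lemma~\ref{lem-prefix} we obtain a Lipschitz map from $G$ to a product of $n$ trees.

It remains to bound $d$ linearly in terms of $\sum_cd_c$. Observe that $d_c(x,y)\geq t$ if every path from $x$ to $y$ contains a point $z$ with $h_c(x)-h_c(z)\geq t$. We may assume $d(x,y)>s$. Let $j\geq1$ be least with $d(x_j,y_j)>s$.

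First we claim that
\begin{equation}\label{eq-tail}
 d_c(x,y)\geq\sum_{i>j}v_{c,i}(x)-O(1),
\end{equation}
and likewise with $y$ in place of $x$ on the right. Given a path from $x$ to $y$, cut it off at the first point $z$ with $d(z_j,x_j)>s$. By Lemma~\ref{lem-avoid}, what remains contains a point $z$ with $\sum_{i>j}v_{c,i}(z)=O(1)$. As $d(z_j,x_j)\leq s+C$, Lemma~\ref{lem-prefix} gives $h_c(z)\leq\sum_{i\leq j}v_{c,i}(x)+O(1)$. This proves \eqref{eq-tail}.

Next we claim that, with $\tau=\tau_{c,j}$,
\begin{equation}\label{eq-middle}
 d_c(x,y)\geq\tfrac12d(\tau(x),\tau(y))-O(1).
\end{equation}
By symmetry assume $\|\tau(x)\|\geq\|\tau(y)\|$. Let $t$ be the distance from the root to the segment $[\tau(x),\tau(y)]$, so $\|\tau(x)\|-t\geq\frac12d(\tau(x),\tau(y))$. We may assume $\|\tau(x)\|>t+E$. The component $V$ of $\{p:\|p\|>t\}$ containing $\tau(x)$ does not contain $\tau(y)$. By Lemmas~\ref{lem-cross} and~\ref{lem-avoid}, any path from $x$ to $y$ contains a point $z$ with
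\[
 \tau(z)\in V,\qquad\|\tau(z)\|\leq t+E,\qquad\sum_{i>j}v_{c,i}(z)=O(1).
\]
The first condition gives $z_{j-1}=x_{j-1}$. So by Lemma~\ref{lem-prefix} and \eqref{eq-v},
\[
 h_c(x)-h_c(z)\geq v_{c,j}(x)-v_{c,j}(z)-O(1)\geq\|\tau(x)\|-t-O(1),
\]
which proves \eqref{eq-middle}.

Finally, $d(x,y)\leq d(x,x_j)+d(x_j,y_j)+d(y_j,y)$. The outer terms are bounded linearly in $\sum_cd_c(x,y)$ by Lemma~\ref{lem-progress} and \eqref{eq-tail}. So is the middle term, by \eqref{eq-tau} and \eqref{eq-middle}, since $d(x_{j-1},y_{j-1})\leq s$.\qed

\section{Abelian peripheral subgroups}\label{sec-abelian}

In this section we apply Theorem~\ref{thm-embed} to a compactification in which the peripheral subgroups keep their spheres at infinity.

\begin{theorem}\label{thm-abelian}
If $G$ is hyperbolic relative to abelian subgroups, then $\ecodim(G)=\asdim(G)$. If $G$ is also torsion-free, then both equal the cohomological dimension $\cd(G)$.
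\end{theorem}

We embed the peripheral subgroups as quasi-flats made of many orthants.

\begin{lemma}\label{lem-fan}
For $k\geq1$ and $\beta>0$ there is a bi-Lipschitz embedding $(f_c)$ of $\R^k$ in a product of $k$ trees $T_c$ such that any two vectors sent by $f_c$ to the same component of $T_c\setminus\{f_c(0)\}$ make an angle less than $\beta$.
\end{lemma}
\begin{proof}
Take the barycentric subdivision of a fine triangulation of $\partial[-1,1]^k$, and give the barycenters of $(c-1)$-simplices the color $c$. Each $x\in\R^k$ is uniquely $\sum_wt_w(x)w$, where $w$ runs over the vertices and the $t_w(x)\geq0$ are supported on one simplex. Let $T_c$ be a wedge of rays indexed by the vertices of color $c$. At most one such $w$ has $t_w(x)>0$. Let $f_c(x)$ be the point at height $t_w(x)$ on its ray, or the wedge point if there is none. Then
\[
 \sum_cd(f_c(x),f_c(y))=\sum_w|t_w(x)-t_w(y)|.
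\]
This is comparable to the length of $x-y$, since the $t_w$ are piecewise linear and $x-y=\sum_w(t_w(x)-t_w(y))w$. The preimage of an open ray is the cone on the open star of a vertex, which is as narrow as we wish.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-abelian}]
We may assume $G$ is infinite. Finitely generated abelian groups are Helly, so $G$ is Helly by the main theorem of \cite{OsVa}. Therefore $G$ acts properly and cocompactly on a proper finite dimensional space $X$ with an equivariant, convex, consistent geodesic bicombing $\sigma$ \cite[Theorem 1.5]{Helly}, \cite[Theorems 1.1, 1.2]{DL15}. That is, there is an equivariant choice of geodesics, closed under taking subsegments, such that the distance between any two is convex when both are parametrized by $[0,1]$.

The action extends to the compactification $X\cup\bdry X$ by $\sigma$-rays. Fix $o\in X$, and let $\gamma_p$ be the unit speed $\sigma$-geodesic from $o$ to $p\in X\cup\bdry X$, constant after reaching $p$ if $p\in X$. The topology is that of locally uniform convergence of the $\gamma_p$. Convexity gives
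\begin{equation}\label{eq-convex}
 d_X(\gamma_p(t),\gamma_q(t))\leq2t\,\frac{d_X(p,q)}{d_X(o,p)}\qquad(p,q\in X,\ 0<t\leq d_X(o,p)).
\end{equation}

Pull back a uniformly bounded open cover of $X$ of multiplicity at most $\asdim(G)+1$ by the map $\bdry X\times[1,2]\to X$, $(\xi,u)\mapsto\gamma_\xi(uT)$. By \eqref{eq-convex} the mesh tends to $0$ as $T\to\infty$. Multiplying a compactum by an interval raises its dimension by one, so
\begin{equation}\label{eq-bdry}
 \dim\bdry X+1\leq\asdim(G).
\end{equation}
If $G$ is torsion-free, the compactification is a $Z$-structure \cite[Theorem 1.4]{DL15}, \cite[Theorem 1.5]{Helly}, and so $\dim\bdry X+1=\cd(G)$ by \cite[Theorem 1.7]{Bes}. Let $n=\cd(G)$ in the torsion-free case, and $n=\asdim(G)$ otherwise. Then $\dim\bG_X\leq n-1$, each $H_i$ has rank at most $n$, and $n\leq\asdim(G)$ by \eqref{eq-bdry}. So it suffices to check the other hypotheses of Theorem~\ref{thm-embed} for $\bG_X$.

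Property (A1) follows from \eqref{eq-convex}. A $\sigma$-geodesic from $xo$ to $yo$ is tracked by a uniform quasi-geodesic path in $G$. By Lemma~\ref{lem-morse}, it therefore passes uniformly close to $vo$ for each vertex $v$ of a $\hG$-geodesic from $x$ to $y$. With \eqref{eq-convex} this gives (A2). It also gives (A3), because two sequences converging to the same point of $\bdry X$ have Gromov products at $o$ tending to infinity.

Write $H_i$ as the product of $\Z^k$ and a finite group; we may assume $k\geq1$. By (A1), Lemma~\ref{lem-fan} and compactness, $H_i$ has small petals once we prove the following. If $x^l,y^l\in\Z^k$ tend to infinity with the same limiting direction $e$, and $x^lo\to\xi$, $y^lo\to\xi'$, then $\xi=\xi'$.

Let $a\in\Z^k\setminus\{0\}$ make an angle less than $\beta$ with $e$, where $\beta$ is small. As $a$ has no fixed point, it has an axis which is a $\sigma$-line \cite[Proposition 5.5]{DL16}. So $a^No$ converges to some $\zeta\in\bdry X$ as $N\to\infty$. For large $l$ there is $N_l$, with $N_l\to\infty$, such that $d_X(x^lo,a^{N_l}o)\leq\kappa\beta\,d_X(o,x^lo)$, where $\kappa$ depends only on the quasi-isometry constants of the orbit map $\Z^k\to X$. By \eqref{eq-convex}, $d_X(\gamma_\xi(t),\gamma_\zeta(t))\leq2\kappa\beta t$ for all $t$. The same holds for $\xi'$, so $d_X(\gamma_\xi(t),\gamma_{\xi'}(t))\leq4\kappa\beta t$. Since $\beta$ is arbitrary, $\xi=\xi'$.
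\end{proof}

\section{Groups which need an extra tree}\label{sec-example}

In this section we show that the exceptional case of Theorem~\ref{thm-main} occurs.

\begin{theorem}\label{thm-example}
For every $m\geq2$ there is a group $G$, hyperbolic relative to three copies of $(\F_2)^m$, with $\asdim(G)=m$ and $\ecodim(G)=m+1$.
\end{theorem}

The obstruction rests on the following special case of a theorem of Bowditch on products of bushy hyperbolic spaces.

\begin{theorem}[\cite{Bow16}]\label{thm-product}
Every quasi-isometric embedding of $(\F_2)^m$ in a product of $m$ trees is, after permuting the factors, at bounded distance from a product of quasi-isometric embeddings of the factors.
\end{theorem}

It forces each standard flat to cover each top-dimensional cube of the target with degree $0$ or $\pm1$. We build a group in which these degrees satisfy linear equations with no nonzero solution of that kind.

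\subsection{The construction}
We use the strict hyperbolization of Charney and Davis \cite{ChDa}, in the following form \cite[Sections 2, 4]{Bel}. If a closed connected oriented PL manifold $\Sigma$ is an oriented boundary, then it bounds a compact connected oriented PL manifold $N$ such that $N\cup\mathrm{Cone}(\Sigma)$ is a locally CAT($-1$) piecewise hyperbolic complex, in which the cone is a small ball about a vertex. We call $N$ a \emph{hyperbolized filling} of $\Sigma$. The next lemma adapts arguments from \cite{DJW,Bel} to attaching maps which need not be $\pi_1$-injective.

\begin{lemma}\label{lem-fill}
Let $\Lambda$ be a finite connected aspherical complex with infinite fundamental group. Form $Z$ by attaching finitely many hyperbolized fillings $N_j$ to $\Lambda$ along PL maps $\phi_j\colon\Sigma_j\to\Lambda$. Then $Z$ is aspherical, $\pi_1(\Lambda)$ injects in $\pi_1(Z)$, and $\pi_1(Z)$ is hyperbolic relative to $\pi_1(\Lambda)$.
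\end{lemma}
\begin{proof}
Using collars, view $Z$ as the union of the $N_j$ and the mapping cylinder $U$ of $\bigsqcup\phi_j$. Then $Z/\Lambda$ is the wedge of the complexes $N_j\cup\mathrm{Cone}(\Sigma_j)$ at their cone points. In the universal cover $\tilde Z$, collapse each component of the preimage of $\Lambda$ to a point. The result $\hat Z$ is a simply connected piecewise hyperbolic complex with finitely many shapes. Its links cover the links of $Z/\Lambda$, so they are CAT(1), and $\hat Z$ is CAT($-1$) \cite[Chapter II.5]{BH}.

A component $\tilde U$ of the preimage of $U$ maps to a small ball in $\hat Z$. Radial projection from the outside of this ball to its boundary gives a retraction $\tilde Z\to\tilde U$. So $\tilde U$ is simply connected, and $\pi_1(\Lambda)$ injects. The collapsed subcomplexes are thus contractible, so $\tilde Z\simeq\hat Z$ is contractible.

The group $\pi_1(Z)$ acts on the $1$-skeleton of $\hat Z$, a hyperbolic graph, with finite quotient and trivial edge stabilizers. The nontrivial vertex stabilizers are the conjugates of $\pi_1(\Lambda)$. Consider an embedded circuit of bounded length through a vertex $v$. Projecting it to a small sphere about $v$ shows that its two edges at $v$ are at bounded distance in the link of $v$, which is locally finite. So each edge of the circuit leaves finitely many choices for the next. Thus the graph is fine, and \cite[Definition 2]{Bow12} is satisfied.
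\end{proof}

Fix $m\geq2$. Let $\Lambda_0=\TT_1\vee\TT_2\vee\TT_3$ be a wedge of oriented $m$-tori. Write $A_i=\pi_1(\TT_i)$ and $B=A_1*A_2*A_3$. For $j=1,2,3$ let $\Lambda_j=\bigvee_{i\neq j}\TT_i$ and $B_j=\pi_1(\Lambda_j)$. Consider the matrix
\[
 (a_{ji})=\begin{pmatrix}0&1&2\\2&0&1\\3&-1&0\end{pmatrix}.
\]
Its determinant is $-1$, and the two nonzero entries of each row have different absolute values.

Let $\Sigma_j$ be the connected sum of $\sum_i|a_{ji}|$ copies of the $m$-torus; this is an oriented boundary. Define $\phi_j\colon\Sigma_j\to\Lambda_j$ by pinching $\Sigma_j$ to a wedge of tori and sending $|a_{ji}|$ of them homeomorphically to $\TT_i$, with degree the sign of $a_{ji}$. Then $\phi_j$ is $\pi_1$-surjective and has degree $a_{ji}$ over $\TT_i$. Attach hyperbolized fillings $N_j$ to $\Lambda_0$ along these maps to get $Z_0$, and let $G_0=\pi_1(Z_0)$. Then enlarge each $\TT_i=(S^1)^m$ to $(S^1\vee S^1)^m$ to get $Z\supseteq Z_0$, and let $G=\pi_1(Z)$.

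A free product is hyperbolic relative to its factors, and relative hyperbolicity is transitive \cite[Corollary 1.14]{DrSa}. So by Lemma~\ref{lem-fill}, $G_0$ is torsion-free and hyperbolic relative to $A_1,A_2,A_3$, while $G$ is hyperbolic relative to three groups $H_i\cong(\F_2)^m$. Moreover,
\begin{equation}\label{eq-amalgam}
 G=G_0*_B(H_1*H_2*H_3).
\end{equation}
Let $Q_j=\pi_1(\Lambda_j\cup N_j)$. This is a quotient of $\pi_1(N_j)$, as $\phi_j$ is $\pi_1$-surjective. It contains $B_j$, as $B_j$ injects in $G_0$. So $G_0$ is the fundamental group of a tree of groups with central vertex group $B$, outer vertex groups $Q_j$ and edge groups $B_j$.

\subsection{Relations between flats}
Let $W$ be the universal cover of $Z_0$, and $P\subseteq W$ the preimage of $\Lambda_0$. The space $P$ is a union of oriented copies of $\R^m$ meeting in a discrete set. We call them \emph{flats}; they are indexed by the cosets $gA_i$. The components of $W\setminus P$ are oriented open $(m+1)$-manifolds, indexed by the cosets $gQ_j$. So $H^m_c(P)$ and $H^{m+1}_c(W\setminus P)$, with integer coefficients, are free abelian on these two sets of cosets. There is an exact sequence
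\begin{equation}\label{eq-exact}
 H^m_c(W)\to H^m_c(P)\xrightarrow{\ \Delta\ }H^{m+1}_c(W\setminus P)\to H^{m+1}_c(W)\to0.
\end{equation}
The coefficient of a component in $\Delta(gA_i)$ is the degree with which its boundary covers the flat $gA_i$. Since $\phi_j$ is $\pi_1$-surjective, exactly one boundary component over $\Sigma_j$ is attached to each lift of $\Lambda_j$. Therefore, up to a global sign,
\[
 \Delta(gA_i)=\sum_{j\neq i}a_{ji}\,gQ_j.
\]

\begin{lemma}\label{lem-asdim}
$\asdim(G)=m$.
\end{lemma}
\begin{proof}
The matrix $(a_{ji})$ is invertible over $\Z$, so $\Delta$ is onto. Hence $H^{m+1}(G_0;\Z G_0)=H^{m+1}_c(W)=0$. As $Z_0$ is a finite aspherical $(m+1)$-complex, $\cd(G_0)\leq m$ \cite[Proposition VIII.6.7]{Br}. By Theorem~\ref{thm-abelian}, $\asdim(G_0)\leq m$.

By \eqref{eq-amalgam}, we get $G$ from $G_0$ by adding the $3m$ missing generators of the $H_i$ one at a time. Each step has the form $\Gamma*_J(J\times\Z)$, where $J$ is a product of $m-1$ free groups. For finitely generated groups, Dranishnikov \cite{Dr} proved
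\begin{equation}\label{eq-dr}
 \asdim(\Gamma*_J\Gamma')\leq\max\{\asdim(\Gamma),\asdim(\Gamma'),\asdim(J)+1\}.
\end{equation}
So $\asdim(G)\leq m$. Equality holds because $G$ contains $\Z^m$.
\end{proof}

\begin{lemma}\label{lem-kernel}
No nonzero element of $\ker\Delta$ has all its coefficients in $\{0,\pm1\}$.
\end{lemma}
\begin{proof}
Suppose $\omega$ is such an element, viewed as a finitely supported function on flats. In the Bass--Serre tree of $G_0$, mark the vertices $gB$ which contain a flat of the support. Take a leaf of the convex hull of the marked vertices, or its only vertex. At most one neighbor of this vertex is adjacent to another marked vertex. After translating, the vertex is $B$, and for some $j_0$ no neighbor other than $Q_{j_0}$ is adjacent to another marked vertex. For $g\in B$ we have $gQ_j\cap B=gB_j$, so the coefficient of $gQ_j$ in $\Delta\omega=0$ gives
\begin{equation}\label{eq-relation}
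 \sum_{i\neq j}\ \sum_{g'A_i\subseteq gB_j}a_{ji}\,\omega(g'A_i)=0\qquad\text{whenever }gB_j\neq B_{j_0}.
\end{equation}

Represent each flat in $B$ as $gA_i$, where the normal form of $g\in A_1*A_2*A_3$ does not end in $A_i$. Choose a flat $gA_i\subseteq B$ in the support for which $g$ has as many syllables as possible. If $g\neq1$, let $A_j$ contain its last syllable. If $g=1$, take $j\notin\{i,j_0\}$. In both cases $j\neq i$ and $gB_j\neq B_{j_0}$. Let $i'$ be the third index. All flats in $gB_j$ other than $gA_i$ and $gA_{i'}$ have longer representatives, so \eqref{eq-relation} reads
\[
 a_{ji}\,\omega(gA_i)+a_{ji'}\,\omega(gA_{i'})=0.
\]
This is impossible, as $\omega(gA_i)=\pm1$, $|\omega(gA_{i'})|\leq1$ and $0\neq|a_{ji}|\neq|a_{ji'}|$.
\end{proof}

\subsection{The proof of Theorem~\ref{thm-example}}
By Lemma~\ref{lem-asdim} and Theorem~\ref{thm-main}, we need only rule out a quasi-isometric embedding of $G$ in a product $\mathbf T$ of $m$ trees. Suppose there is one. We may take the trees to be simplicial, so that $\mathbf T$ is a CAT(0) cube complex. Restrict the embedding to $G_0$, identified with an orbit in $W$, and extend it cell by cell to a continuous map $f\colon W\to\mathbf T$ under which cells have uniformly bounded images. Preimages of bounded sets are bounded.

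For an $m$-cube $q$ of $\mathbf T$, collapsing the complement of its interior gives a map $\mathbf T\to S^m$. Its composition with $f$ is constant outside a compact set, so defines a class in $H^m_c(W)$. Let $\omega_q\in H^m_c(P)$ be the restriction of this class. By \eqref{eq-exact}, $\Delta\omega_q=0$.

Each $gA_i$ is a product of lines in the undistorted coset $gH_i$. A quasi-isometric embedding of $\R$ in a tree is at bounded distance from a homeomorphism onto a line. So by Theorem~\ref{thm-product}, the restriction of $f$ to the flat $gA_i$ is at bounded distance from a homeomorphism onto a product of lines in $\mathbf T$. The geodesic homotopy between these two maps moves points a bounded distance, so it does not change the compactly supported class. Hence $\omega_q(gA_i)$ is $\pm1$ if $q$ lies in this product of lines, and $0$ otherwise. Choosing $q$ in one such product, we contradict Lemma~\ref{lem-kernel}.\qed

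\section{Three dimensional manifold groups}\label{sec-three}

We finish with the application to $3$-manifolds.

\begin{theorem}\label{thm-three}
Let $M$ be a compact orientable $3$-manifold with empty or toral boundary, and let $G=\pi_1(M)$. If no prime summand of $M$ has $\Nil$ or $\Sol$ geometry, then $\ecodim(G)\leq3$. If $M$ is non-closed and its interior is hyperbolic of finite volume, then $\ecodim(G)=2$. In all cases $\lasdim(G)\leq 3$.
\end{theorem}
\begin{proof}
The bounds $\ecodim\leq3$ and $\lasdim\leq3$ pass to free products \cite[Lemma 5.4]{MS}, \cite{BrHi}, so we may assume $M$ is prime. Graph manifold groups have $\ecodim\leq3$ by \cite{HuSi}. The geometric manifolds, apart from the non-closed hyperbolic ones, are tabulated in \cite[Section 5]{MS}. They have $\lasdim\leq3$, and $\ecodim\leq3$ except for $\Nil$ and $\Sol$. Two cases remain.

If $M$ is non-closed and hyperbolic of finite volume, then $G$ is torsion-free, has cohomological dimension $2$, and is hyperbolic relative to copies of $\Z^2$. So $\ecodim(G)=2$ by Theorem~\ref{thm-abelian}.

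Otherwise $M$ is non-geometric and has a hyperbolic piece. As recalled in \cite[Section 5]{MS}, $G$ is then hyperbolic relative to virtually $\Z^2$ groups and fundamental groups of graph manifolds (possibly Seifert fibered) with non-empty boundary. Thus $m\leq3$ in Theorem~\ref{thm-main}. Fundamental groups of orientable Haken manifolds with non-empty boundary have asymptotic dimension at most $2$ \cite[Proposition 5.2(2)]{MS}, so $m'\leq2$. For the same reason, the vertex and edge groups of the torus decomposition of $M$ have asymptotic dimension at most $2$. By \eqref{eq-dr} and its analogue for HNN extensions \cite[Theorem A.1]{MS}, $\asdim(G)\leq3$. Theorem~\ref{thm-main} now gives $\ecodim(G)\leq3$.
\end{proof}

The bound $3$ is attained, for instance by the $3$-torus. Our results do not decide whether $\ecodim(\Sol)$ is $3$ or $4$, nor whether two trees suffice for every non-closed, non-geometric prime manifold.

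\end{document}
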